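\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\w}{\omega}
\newcommand{\IA}{\mathbb A}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}

\title[Products of $\gamma$-sets]{Products of $\gamma$-sets in definable forcing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

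\begin{document}
\begin{abstract}
We prove that after a countable support iteration of length $\w_2$ of definable proper posets over a model of CH, there are two $\gamma$-sets with non-Hurewicz product if and only if $\mathfrak b=\w_1$. In this case a separable metrizable space is a continuous image of a product of two $\gamma$-sets exactly when it has size at most $\w_1$. In the Miller model the factors can be chosen to have the $\gamma$-property even for countable Borel covers.
\end{abstract}

\maketitle

\section{Introduction}

Two combinatorial weakenings of $\sigma$-compactness go back to the work of Hurewicz in the 1920s. Given a sequence $\la\U_n:n\in\w\ra$ of open covers of a space $X$, one looks for finite families $\V_n\subset\U_n$ such that each point of $X$ lies in $\bigcup\V_n$ for some $n$, or even for all but finitely many $n$. If the former is always possible, $X$ is called \emph{Menger}, and if the latter is, \emph{Hurewicz}. Both properties pass to continuous images. The least sizes of separable metrizable spaces failing them are $\mathfrak d$ and $\mathfrak b$, respectively, see \cite{COC2}. We refer to \cite{Bla10} for cardinal characteristics.

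A much stronger property is due to Gerlits and Nagy \cite{GerNag82}. A family $\U$ of proper subsets of $X$ is an \emph{$\w$-cover} if each finite subset of $X$ lies in one of its elements. It is a \emph{$\gamma$-cover} if it is infinite and each point of $X$ lies in all but finitely many of its elements. A subspace $X$ of $2^\w$ is a \emph{$\gamma$-set} if each of its open $\w$-covers contains a $\gamma$-cover. It is a \emph{Borel-$\gamma$-set} if the same is true of its countable Borel $\w$-covers.

All finite powers of a $\gamma$-set are Hurewicz, but products of different $\gamma$-sets need not be. Under CH, Miller, Tsaban, and Zdomskyy \cite[Theorem~3.2]{MilTsaZdo16} constructed two Borel-$\gamma$-sets whose product is not Menger. Repov\v{s} and Zdomskyy \cite{RepZdo19} isolated a property $(\dagger)$, shared by the Miller, Sacks, and Cohen posets, and showed that countable support iterations of posets with $(\dagger)$ preserve $\gamma$-sets. They concluded that \emph{in the Miller model there are two $\gamma$-sets whose product is not Hurewicz}. Preservation by Cohen and by random forcing had been established earlier in \cite{MilTsaZdo16} and \cite{Sch10}. On the other hand, there are no such examples in the Laver and Hechler models, where all $\gamma$-sets are countable \cite{Lav76,Mil05}.

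Here we determine exactly in which definable countable support extensions the theorem of \cite{RepZdo19} holds, and we strengthen its conclusion. By a \emph{definable iteration} we mean a countable support iteration of a ground model sequence of Borel posets which, in every forcing extension, have generic conditions over all countable transitive models, see Definition~\ref{def_nep}. This covers any mixture of the Cohen, random, Hechler, amoeba, Sacks, Silver, Miller, Laver, and Mathias posets. No preservation property of the iterands is assumed, and no large cardinals are used.

\begin{theorem}\label{main}
Assume CH and let $\IP$ be a definable iteration of length $\w_2$. Then the following hold in every $\IP$-generic extension.
\begin{enumerate}
\item Every $\gamma$-set has size at most $\w_1$.
\item If $\mathfrak b=\w_1$, then every nonempty separable metrizable space of size at most $\w_1$ is a continuous image of $X\times Y$ for some $\gamma$-sets $X,Y$.
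\item If $\nonM=\w_1$, then $X$ and $Y$ in $(2)$ can be chosen to be Borel-$\gamma$-sets.
\end{enumerate}
\end{theorem}

By (1), the class of images in (2) is the largest possible. Together with the facts recalled in the first paragraph, the theorem immediately yields the following.

\begin{corollary}\label{cor}
In a model as above, there are two $\gamma$-sets with non-Hurewicz product if and only if $\mathfrak b=\w_1$. There are two $\gamma$-sets with non-Menger product if and only if $\mathfrak d=\w_1$.
\end{corollary}

The Miller model satisfies $\nonM=\w_1$, see \cite{Bla10}. So in that model every set of reals of size $\w_1$, for instance an unbounded one, is a continuous image of a product of two Borel-$\gamma$-sets.

For the Miller model, item (1) is due to Haberl, Szewczak, and Zdomskyy \cite{HSZ1}. In \cite{HSZ2} they used $(\dagger)$ to extend it to universally meager sets and to similar models. Posets with $(\dagger)$ add no dominating reals, whereas the first equivalence in Corollary~\ref{cor} needs (1) precisely when $\mathfrak b=\w_2$.

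Our method also shows that for definable iterations the preservation of $\gamma$-sets is governed by dominating reals.

\begin{theorem}\label{pres}
Let $\IP$ be a definable iteration of any length.
\begin{enumerate}
\item If $\IP$, recomputed after collapsing $2^{\mathfrak c}$ to $\w$, adds no dominating reals, then $\IP$ preserves all ground model $\gamma$-sets.
\item Under CH there is a $\gamma$-set which ceases to be a $\gamma$-set in every $\IP$-generic extension containing a dominating real.
\end{enumerate}
\end{theorem}

The hypothesis of (1) holds whenever ZFC proves that iterations of the posets involved add no dominating reals. This is so for any mixture of the Miller, Cohen, random, Sacks, and Silver posets, since they are almost $\w^\w$-bounding, see \cite[\S 4]{Abr10}.

The proofs rest on the fact that the possible behaviour of a name for a real is a $\Sigma^1_2$ property of its isomorphism type. This comes from the theory of Suslin proper and non-elementary proper forcing \cite{JudShe88,GolJud92,She04,Kel06}; in particular, Lemma~\ref{transfer} is a variant of the iteration lemmata of \cite{JudShe88,GolJud92}. Passing through a collapse is also a familiar device there, see \cite{KelShe05}. The main new step is Lemma~\ref{hit}. It adapts the idea of hitting countably many $\w$-covers from \cite{RepZdo19} and uses a rank in the style of \cite{BauDor85}. The construction in Lemma~\ref{constr} is based on Silver conditions, like those in \cite{GalMil84,MilTsaZdo16}, and it anticipates names in the spirit of \cite{MHD04}.

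Our results concern definable iterations only, and we do not claim that $\mathfrak b=\w_1$ alone yields the examples. Some restriction is needed for Theorem~\ref{main}(1), because $\mathfrak p=\mathfrak c$ gives a $\gamma$-set of size $\mathfrak c$ \cite{GalMil84}. Our arguments do not answer the following question.

\begin{question}
Suppose that $\mathfrak b=\w_2$ in a model as in Theorem~\ref{main}. Must every $\gamma$-set be countable there?
\end{question}

\section{Proof of Theorem~\ref{main}}

Item (1) will be derived from Lemma~\ref{new}, and items (2) and (3) from Lemma~\ref{constr}. We begin by fixing notation.

We identify $2^\w$ with $\mathcal P(\w)$ and write $\B$ for the countable family of its clopen subsets. For $F\subset 2^\w$ let $[F]_l=\{x\in2^\w:\exists a\in F\,(x\uhr l=a\uhr l)\}$. A family of sets \emph{$\w$-covers} $X$ if each finite subset of $X$ lies in one of its elements; here an element may contain all of $X$. A sequence of sets \emph{$\gamma$-covers} $X$ if each point of $X$ lies in all but finitely many of its terms. We shall use two facts.
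\begin{itemize}
\item[(A)] If $X$ is a $\gamma$-set and each of the families $\U_n\subset\B$, $n\in\w$, $\w$-covers $X$, then there are $U_n\in\U_n$ such that $\la U_n:n\in\w\ra$ $\gamma$-covers $X$, see \cite{GerNag82}.
\item[(B)] Suppose that $\U$ is an $\w$-cover of $X$, that $\la L_n:n\in\w\ra$ $\gamma$-covers $X$, and that for infinitely many $n$ there is $U_n\in\U$ containing $L_n\cap X$. Then these $U_n$ form a $\gamma$-cover of $X$. (None is repeated infinitely often, since $X\notin\U$.)
\end{itemize}

If $G$ is generic for a countable support iteration, then $G_\beta$ is its restriction to the first $\beta$ coordinates and $G(\beta)$ is the filter it induces on the $\beta$th iterand. Recall that for every condition $s$,
\begin{equation}\label{coord}
s\in G\quad\Longleftrightarrow\quad s(\beta)^{G_\beta}\in G(\beta)\text{ for all $\beta$ in the support of $s$.}
\end{equation}
By $\ZFCm$ we mean ZFC without the power set axiom, formulated with collection and the well-ordering principle.

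\begin{definition}\label{def_nep}
\begin{itemize}
\item A \emph{Borel poset} is a preorder with a largest element whose domain is a Borel set of reals and whose ordering is Borel. It is identified with its code and reinterpreted in each model.
\item A Borel poset $\IQ$ is \emph{nep} (non-elementary proper) if the following holds. Let $N$ be a countable transitive model of $\ZFCm$ having the code of $\IQ$ and the set $\IQ\cap N$ as elements. Then each $p\in\IQ\cap N$ has an extension forcing $\dot G\cap N$ to be $(\IQ\cap N)$-generic over $N$.
\item A \emph{definable iteration} is the countable support iteration $\IP=\IP_\lambda$ of a sequence $\la\IQ_\beta:\beta<\lambda\ra\in V$ of Borel posets which are nep in every forcing extension of $V$.
\end{itemize}
\end{definition}

Nep posets are proper. For the posets listed in the introduction, the usual proofs of properness show in ZFC that they are nep, cf.\ \cite{JudShe88,Kel06}. For Miller forcing, for instance, the fusion in the proof of \cite[Lemma~2.5]{RepZdo19} produces a condition below which every dense subset of $\IQ\cap N$ lying in $N$ is predense, and elementarity is not needed for this. That condition is as required, because compatibility in a Borel poset is absolute.

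From now on $\IP$ is a definable iteration of $\la\IQ_\beta:\beta<\lambda\ra$.

\begin{lemma}\label{transfer}
Let $N$ be a countable transitive model of $\ZFCm$ in which $\IR=\IR_\delta$ is the countable support iteration of a sequence $\la\IS_i:i<\delta\ra$ of Borel posets. Let $A\subset\delta$, and let $\pi:A\to\lambda$ be strictly increasing with $\IS_i=\IQ_{\pi(i)}$ for $i\in A$. Then for every $r\in\IR$, some $q\in\IP$ forces that there is an $\IR$-generic filter $H$ over $N$ with $r\in H$ and $H(i)\subset\dot G(\pi(i))$ for all $i\in A$.
\end{lemma}
\begin{proof}
For $j\leq\delta$ set $\nu(j)=\sup\{\pi(i)+1:i\in A\cap j\}$. Call $H\subset\IR_j$ \emph{correct} if it is generic over $N$ and $H(i)\subset G(\pi(i))$ for all $i\in A\cap j$. This notion depends only on $G_{\nu(j)}$. We prove the following by induction on $k\leq\delta$; the lemma is the case $j=0$, $k=\delta$.
\begin{quote}
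Let $j\leq k$, and let $q\in\IP_{\nu(j)}$ force that $\dot H\subset\IR_j$ is correct, $\dot r\in\IR_k$, and $\dot r\uhr j\in\dot H$. Then there are $q'\in\IP_{\nu(k)}$ with $q'\uhr\nu(j)=q$ and a $\IP_{\nu(k)}$-name $\dot H'$ such that $q'$ forces that $\dot H'\subset\IR_k$ is correct, restricts to $\dot H$, and contains $\dot r$.
\end{quote}
We may assume $j<k$. If $k=i+1$, the inductive hypothesis reduces the task to the case $j=i$. We then need a filter on $\IS_i\cap N[H]$ which is generic over $N[H]$ and contains $r(i)^H$. If $i\notin A$, take any such filter in $V[G_{\nu(i)}]$; one exists because $N[H]$ is countable. If $i\in A$, extend $q$ trivially up to $\pi(i)$, and let $q'(\pi(i))$ name an extension of $r(i)^H$ given by the nep property for $N[H]$. Then $G(\pi(i))\cap N[H]$ is the required filter.

If $k$ is a limit, fix $j=j_0<j_1<\cdots$ cofinal in $k$, and list the dense subsets of $\IR_k$ lying in $N$ as $\la D_n:n\in\w\ra$. Starting with $q,\dot H,\dot r$, we construct $q_n\in\IP_{\nu(j_n)}$ and names $\dot H^n,\dot r_n$ such that $q_n$ forces that $\dot H^n\subset\IR_{j_n}$ is correct and contains $\dot r_n\uhr j_n$. Given these, genericity yields a name $\dot r_{n+1}$ for an element of $D_n$ below $\dot r_n$ whose restriction to $j_n$ is in $\dot H^n$. The inductive hypothesis, applied to $\dot r_{n+1}\uhr j_{n+1}$, gives $q_{n+1}$ and $\dot H^{n+1}$.

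Let $q'=\bigcup_nq_n$, and let $\dot H'$ name the filter generated by the $\dot r_n$. Below $q'$ this filter is generic over $N$. Its restriction to $j_n$ is a generic filter contained in $\dot H^n$, hence equal to $\dot H^n$. Therefore $\dot H'$ is correct.
\end{proof}

In what follows, subsets of $\B$ and sequences of Borel codes count as reals. A $\mathbf\Sigma^1_2$ set is identified with its definition.

\begin{definition}\label{def_type}
\begin{itemize}
\item A \emph{triple} $\la M,p,\dot x\ra$ consists of a condition $p\in\IP$, a $\IP$-name $\dot x$ for a real, and a countable $M\prec H(\theta)$ containing $p$, $\dot x$, and the iteration, where $\theta$ is a large regular cardinal.
\item Bars denote images under the transitive collapse of $M$. The \emph{type} of the triple is
$$\tau=\la\bar M,\la\bar\IQ_i:i<\bar\lambda\ra,\bar\IP,\bar p,\bar x\ra.$$
We write $e_M:\bar\lambda\to\lambda$ for the increasing enumeration of $M\cap\lambda$. Thus $\bar\IQ_i$ and $\IQ_{e_M(i)}$ have the same code.
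\item Let $\IR$ be a countable support iteration of Borel posets $\la\IS_i:i<\delta\ra$. An \emph{embedding} of $\tau$ is a strictly increasing $e:\bar\lambda\to\delta$ with $\IS_{e(i)}=\bar\IQ_i$ for all $i$. A \emph{trace along $e$} of an $\IR$-generic $H$ is a $\bar\IP$-generic filter $K$ over $\bar M$ such that $\bar p\in K$ and $K(i)\subset H(e(i))$ for all $i<\bar\lambda$.
\item For a $\mathbf\Sigma^1_2$ set $B$, the statement $\Phi(\tau,B)$ says that some countable transitive model $N$ of $\ZFCm$, containing $\tau$ and the parameter of $B$, satisfies the following: there are $\IR$ and $e$ as above and $r\in\IR$ forcing that the generic filter has a trace $K$ along $e$ with $\bar x^K\in B$.
\end{itemize}
\end{definition}

Types are hereditarily countable, so there are at most $\mathfrak c$ of them. The statement $\Phi(\tau,B)$ is $\Sigma^1_2$ in a real coding $\tau$ and the parameter of $B$. By Shoenfield's theorem it is absolute between forcing extensions containing these reals.

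For a forcing extension $V'$ of $V$, we write $\IP'$ for the iteration of $\la\IQ_\beta:\beta<\lambda\ra$ computed in $V'$.

\begin{lemma}\label{types}
Let $\la M,p,\dot x\ra$ be a triple of type $\tau$, and let $V'$ be a forcing extension of $V$, possibly $V$ itself.
\begin{enumerate}
\item Some condition in $\IP'$ forces that the generic filter has a trace along $e_M$.
\item In $V'$, $\Phi(\tau,B)$ holds if and only if some condition in $\IP'$ forces that the generic filter has a trace $K$ along $e_M$ with $\bar x^K\in B$.
\item In $V$, $\Phi(\tau,B)$ holds if and only if some $(M,\IP)$-generic $q\leq p$ forces $\dot x\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma~\ref{transfer} in $V'$ to $\bar M$, $\bar\IP$, $\bar p$, and $\pi=e_M$.

(2) Given such a condition, take a countable elementary submodel of a large $H(\chi)^{V'}$ containing all the objects involved. Its transitive collapse witnesses $\Phi(\tau,B)$.

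Conversely, let $N,\IR,e,r$ witness $\Phi(\tau,B)$. Apply Lemma~\ref{transfer} in $V'$ with $A=e[\bar\lambda]$ and $\pi=e_M\circ e^{-1}$. If $G$ contains the resulting condition and $H$ is the corresponding filter, then $N[H]$ contains a trace $K$ of $H$ along $e$ and satisfies $\bar x^K\in B$. We have $K(i)\subset H(e(i))\subset G(e_M(i))$, so $K$ is a trace of $G$. Also $\bar x^K\in B$ holds in $V'[G]$, since $\Sigma^1_2$ statements are upward absolute.

(3) Let $G$ be $\IP$-generic. If $G$ contains an $(M,\IP)$-generic condition below $p$, then $K=\{\bar s:s\in G\cap M\}$ is a trace along $e_M$ and $\bar x^K=\dot x^G$.

Conversely, let $K$ be any trace of $G$ along $e=e_M$, and put $e(\bar\lambda)=\lambda$. We show by induction on $i\leq\bar\lambda$ that
$$s\in M\cap\IP_{e(i)}\text{ and }\bar s\in K_i\quad\Longrightarrow\quad s\in G_{e(i)}.$$
This implication gives $\bar y^{K_i}=\dot y^{G_{e(i)}}$ for each $\IP_{e(i)}$-name $\dot y\in M$ for a real, because every digit of $\bar y$ is decided by an element of $K_i$. Suppose that it holds for all $j<i$, and let $\bar s\in K_i$. The support of $s$ is countable, hence contained in $M\cap e(i)=e[i]$. For $j<i$ we have
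$$s(e(j))^{G_{e(j)}}=\bar s(j)^{K_j}\in K(j)\subset G(e(j)),$$
so $s\in G_{e(i)}$ by \eqref{coord}. For $i=\bar\lambda$ we conclude that $p\in G$, that $G\cap M$ meets every dense set in $M$, and that $\dot x^G=\bar x^K$. Now (3) follows from (2) with $V'=V$.
\end{proof}

The next lemma converts information about tiny neighbourhoods of finite sets, available once $X$ has been made countable, into information about $\w$-covers of $X$ in the ground model.

\begin{lemma}\label{hit}
Let $X\subset2^\w$, and let $\la M,p,\dot E\ra$ be a triple in which $\dot E$ names a subset of $\B$. Let $V'$ be a forcing extension in which $(2^{\mathfrak c})^V$ is countable. Suppose that in $V'$ there are finite sets $F_0\subset F_1\subset\cdots$ with union $X$, a function $h\in\w^\w$, and a condition $q\in\IP'$ forcing $\dot K$ to be a trace along $e_M$, such that for every strictly increasing $\la n_j:j\in\w\ra\in V'$,
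\begin{equation}\label{tiny}
q\Vdash[F_{n_j}]_{h(n_{j+1})}\in\bar E^{\dot K}\text{ for infinitely many }j.
\end{equation}
Then in $V$ there are families $\U_n\subset\B$, $n\in\w$, each $\w$-covering $X$, such that for every choice of $U_n\in\U_n$, some extension of $p$ forces $U_n\in\dot E$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Let $\tau$ be the type of the triple. For $u\in\B^\w$, let $B(u)$ be the Borel set of all $E\subset\B$ such that $u(m)\in E$ for infinitely many $m$.

In $V$, let $\IA$ consist of the pairs $\la s,\sigma\ra$ with $s\in\B^{<\w}$ and $\sigma:\B^{<\w}\to[X]^{<\w}$. Put $\la t,\rho\ra\leq\la s,\sigma\ra$ if $s\subset t$, $\sigma(v)\subset\rho(v)$ for all $v$, and $\sigma(t\uhr m)\subset t(m)$ whenever $|s|\leq m<|t|$. Then $|\IA|\leq\mathfrak c$, and the union $\dot u$ of the first coordinates of a generic filter is an element of $\B^\w$.

We first show that \emph{some $a\in\IA$ forces $\Phi(\tau,B(\dot u))$}. Work in $V'$, and list the dense subsets of $\IA$ lying in $V$ as $\la D_m:m\in\w\ra$. We construct conditions $a_j=\la s_j,\sigma_j\ra$ and numbers $n_0<n_1<\cdots$ with $\sigma_j(s_j)\subset F_{n_j}$. Let $a_0=a_1$ be the largest condition, $n_0=0$, and $n_1=1$. Given $a_j$, $n_j$, and $n_{j+1}$, choose $a_{j+2}\in D_{\lfloor j/2\rfloor}$ with
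$$a_{j+2}\leq\big\la s_j{}^\frown[F_{n_j}]_{h(n_{j+1})},\,\sigma_j\big\ra\leq a_j,$$
and then choose $n_{j+2}$ large enough.

For $i<2$, the conditions $a_j$ with $j\equiv i\pmod 2$ generate an $\IA$-generic filter $g^i$ over $V$. Its generic sequence $u^i$ contains the sets $[F_{n_j}]_{h(n_{j+1})}$, $j\equiv i\pmod2$, as a subsequence. By \eqref{tiny}, for some $i$ an extension of $q$ forces $\bar E^{\dot K}\in B(u^i)$. By Lemma~\ref{types}(2), $\Phi(\tau,B(u^i))$ holds in $V'$, and hence in $V[g^i]$. So it is forced by some $a\in g^i$.

Now return to $V$. Given an open dense $D\subset\IA$, assign ranks to elements of $\B^{<\w}$ as follows. Put $\rk_D(s)=0$ if $\la s,\rho\ra\in D$ for some $\rho$. Otherwise $\rk_D(s)$ is the least $\alpha$, if any, such that $\{U\in\B:\rk_D(s^\frown U)<\alpha\}$ $\w$-covers $X$.

Every $s$ has a rank. Indeed, for each $t$ without a rank there is a finite $\sigma(t)\subset X$ such that $t^\frown U$ has no rank whenever $\sigma(t)\subset U\in\B$. Put $\sigma(t)=\emptyset$ for the other $t$. If $s$ had no rank, then $\la s,\sigma\ra$ would have no extension in $D$.

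Fix a countable $M'\prec H(\chi)$ containing $X,\IA,a,\tau$, where $\chi$ is large. Let $\la\U_n:n\in\w\ra$ list, with infinitely many repetitions, all subfamilies of $\B$ which lie in $M'$ and $\w$-cover $X$. Suppose that $U_n\in\U_n$ are given. We build a descending sequence in $\IA\cap M'$ which starts with $a$ and meets every open dense $D\in M'$.

Assume that we have reached $\la s,\sigma\ra$ and want to meet $D$. If $\rk_D(s)>0$, then the family
$$\{U\in\B:\sigma(s)\subset U\text{ and }\rk_D(s^\frown U)<\rk_D(s)\}$$
lies in $M'$ and $\w$-covers $X$. It therefore equals $\U_n$ for some $n$ larger than all indices used so far, and we pass to $\la s^\frown U_n,\sigma\ra$. After finitely many such steps we reach $\la t,\sigma\ra$ with $\rk_D(t)=0$. Pick $\rho\in M'$ with $\la t,\rho\ra\in D$. Replacing $\sigma$ by the pointwise union of $\sigma$ and $\rho$ gives an extension in $D\cap M'$.

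The resulting filter is generic over $M'$ and contains $a$. Hence its sequence $u$ satisfies $\Phi(\tau,B(u))$ in the corresponding generic extension of the transitive collapse of $M'$, and by upward absoluteness also in $V$. Apart from finitely many terms, $u$ is a subsequence of $\la U_n:n\in\w\ra$. It remains to apply Lemma~\ref{types}(3).
\end{proof}

\begin{lemma}\label{new}
Suppose that $p\in\IP$ forces $\dot x\in2^\w\setminus V$. Then there are families $\U_n\subset\B$, $n\in\w$, each $\w$-covering $2^\w$, such that for every choice of $U_n\in\U_n$, some extension of $p$ forces $\dot x\notin U_n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Write $E(x)=\{U\in\B:x\notin U\}$ and let $\dot E$ name $E(\dot x)$. Take a triple $\la M,p,\dot E\ra$ with $\dot x\in M$, and let $\tau$ be its type. We verify the hypothesis of Lemma~\ref{hit} for $X=2^\w\cap V$.

In $V'$, write $X$ as an increasing union of finite sets $F_n$. Choose an increasing $h$ such that distinct elements of $F_n$ have distinct restrictions to $h(n)$. By Lemma~\ref{types}(1) there are $q\in\IP'$ and $\dot K$ such that $q$ forces $\dot K$ to be a trace. Then $q$ forces $\bar E^{\dot K}=E(\bar x^{\dot K})$.

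Moreover, $q$ forces $\bar x^{\dot K}\notin X$. Otherwise $\Phi(\tau,\{E(a)\})$ would hold in $V'$ for some $a\in X$. It would then hold in $V$, and some extension of $p$ would force $\dot x=a$.

Now let $n_0<n_1<\cdots$, and suppose that a real $x$ lies in $[F_{n_j}]_{h(n_{j+1})}$ for all $j\geq j_0$, as witnessed by $a_j\in F_{n_j}$. Both $a_j$ and $a_{j+1}$ belong to $F_{n_{j+1}}$ and agree with $x$ below $h(n_{j+1})$, so they are equal. Thus $x=a_{j_0}\in X$. Since $q$ forces $\bar x^{\dot K}\notin X$, this proves \eqref{tiny}.
\end{proof}

We turn to the examples. By Lemma~\ref{types}(3), whatever we arrange for one triple holds for all triples of the same type. Under CH this leaves only $\w_1$ many requirements.

\begin{lemma}\label{constr}
Assume CH. Let $Z=\{z_\xi:\xi<\w_1\}\subset2^\w$, and let $p_0\in\IP$ force that $\w^\w\cap V$ is unbounded. Then there are $X,Y\subset2^\w$ such that $p_0$ forces that $X$ and $Y$ are $\gamma$-sets and that $Z$ is a continuous image of $X\times Y$. If $p_0$ forces that $2^\w\cap V$ is nonmeager, then ``$\gamma$-sets'' can be replaced by ``Borel-$\gamma$-sets''.
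\end{lemma}
\begin{proof}
Fix $\kappa:\w\to2^{<\w}$ such that $\kappa^{-1}(v)$ is infinite for every $v$, and enumerate these fibers in type $\w$. Call $t\subset\w$ \emph{rich} if it has infinite intersection with every fiber. Call $s\subset\w$ a \emph{chain} if $\kappa(m)\subsetneq\kappa(n)$ for all $m<n$ in $s$. The chains form a closed subset of $2^\w$. The map $\varphi(s)=\bigcup\kappa[s]\in2^\w$ is continuous on infinite chains, and it takes the same value on almost equal ones. For every $z\in2^\w$, each rich set contains an infinite chain $s$ with $\varphi(s)=z$.

A \emph{cube} is a pair $\la c,t\ra$ of subsets of $\w$ with $t$ rich. It determines the compact sets
$$C_k(c,t)=\{x\subset\w:x\triangle c\subset t\cup k\},\qquad k\in\w,$$
and their union $C(c,t)$. Put $\la c',t'\ra\leq\la c,t\ra$ if $t'\subset^*t$ and $c'\triangle c\subset^*t$. In this case each $C_k(c',t')$ is contained in some $C_l(c,t)$.

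Every decreasing sequence of cubes $\la c_n,t_n\ra$, $n\in\w$, has a lower bound $\la c,t\ra$. Indeed, choose $k_0<k_1<\cdots$ with $c_n\triangle c_m\subset t_m\cup k_n$ for $m\leq n$. Let $c$ agree with $c_n$ on $[k_n,k_{n+1})$ for each $n$, and let $t$ be a rich pseudointersection of the $t_n$.

A sequence of Borel sets is \emph{open on} $\la c,t\ra$ if each of its terms has relatively open intersection with each $C_k(c,t)$. It is then open on all smaller cubes.

Call a triple $\la M,p,\dot\U\ra$ \emph{relevant} if $p\leq p_0$ and $\dot\U$ names a sequence of (codes of) Borel subsets of $2^\w$. By CH, we can list all pairs $\la\tau,i\ra$, where $\tau$ is the type of a relevant triple and $i<3$, as $\la\tau_\xi,i_\xi\ra$, $\xi<\w_1$, with each pair appearing cofinally often.

We construct a decreasing sequence of cubes $\la c_\xi,t_\xi\ra$, $\xi<\w_1$, starting with $\la\emptyset,\w\ra$ and taking lower bounds at limits. Given $\la c_\xi,t_\xi\ra$, choose an infinite chain $s_\xi\subset t_\xi$ with $\varphi(s_\xi)=z_\xi$, and set
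$$x_\xi=c_\xi,\qquad y_\xi=c_\xi\triangle s_\xi.$$
Let $X_\xi$ be the countable set of all finite modifications of the points $x_\eta$, $\eta\leq\xi$, and define $Y_\xi$ likewise. In the end we put $X=\bigcup_\xi X_\xi$ and $Y=\bigcup_\xi Y_\xi$. To obtain the next cube, we first choose an auxiliary cube $\la c,t\ra\leq\la c_\xi,t_\xi\ra$ according to the cases below. If none of them applies, we let $\la c,t\ra=\la c_\xi,t_\xi\ra$.

\smallskip
\emph{Case 0: $i_\xi=0$, and there is a relevant triple $\la M,p,\dot\U\ra$ of type $\tau_\xi$ such that $p$ forces that $\dot\U$ is open on $\la c_\xi,t_\xi\ra$ and $\w$-covers $X_\xi$.}

Write $X_\xi$ as an increasing union of finite sets $F_k$, and let
$$L_{k,l}=F_k\cup\{x\in C_k(c_\xi,t_\xi):x\text{ agrees with $x_\xi$ on }[k,l)\}.$$
These compact sets increase with $k$ and decrease with $l$, and $\bigcap_lL_{k,l}$ is a finite subset of $X_\xi$. By compactness, $p$ forces that for each $k$ there is a least $l=\dot r(k)$ such that $L_{k,l}$ is contained in a term of $\dot\U$. The function $\dot r$ is forced to be nondecreasing.

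Since $p\leq p_0$, there are an $(M,\IP)$-generic $q\leq p$ and an increasing $h\in\w^\w$ such that $q$ forces $\dot r(m)\leq h(m)$ for infinitely many $m$. Enlarging $h$, we may assume that $h(k)>k$ and that $t_\xi\cap[k,h(k))$ meets the first $k$ fibers of $\kappa$. Let $k_0=0$ and $k_{j+1}=h(k_j)$. If $r(m)\leq h(m)$ and $m\in[k_j,k_{j+1})$, then $r(k_j)\leq k_{j+2}$. Strengthening $q$, we thus find a residue class $J$ modulo $3$ such that $q$ forces
\begin{equation}\label{caught}
L_{k_j,k_{j+2}}\text{ lies in a term of $\dot\U$ for infinitely many }j\in J.
\end{equation}
This is a $\mathbf\Pi^1_1$ property of $\dot\U$. So by Lemma~\ref{types}(3), for \emph{every} triple of type $\tau_\xi$, some extension of its condition forces \eqref{caught} for its name. Set
$$c=x_\xi,\qquad t=t_\xi\setminus\bigcup_{j\in J}[k_j,k_{j+2}).$$
The set $t$ is rich, because it contains $t_\xi\cap[k_{j+2},k_{j+3})$ for all $j\in J$. The sequence $\la L_{k_j,k_{j+2}}:j\in J\ra$ $\gamma$-covers $X_\xi\cup C(c,t)$. Since all later points are chosen in $C(c,t)$, it will $\gamma$-cover $X$.

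\smallskip
\emph{Case 1: $i_\xi=1$, and there is a triple as in Case 0 with $Y_\xi$ in place of $X_\xi$.}

We proceed as in Case 0 with $y_\xi$ and $Y_\xi$. This is possible because $C_k(y_\xi,t_\xi)=C_k(c_\xi,t_\xi)$.

\smallskip
\emph{Case 2: $i_\xi=2$, and $p_0$ forces that $2^\w\cap V$ is nonmeager.}

For $w\in\{0,1,*\}^{t_\xi}$ let $c^w=(c_\xi\setminus t_\xi)\cup w^{-1}(1)$ and $t^w=w^{-1}(*)$. We claim that for any sequence $\U$ of Borel sets, in any model, comeager many $w$ give a cube $\la c^w,t^w\ra$ on which $\U$ is open.

Clearly $t^w$ is rich for comeager many $w$. For each $k$, all terms of $\U$ are relatively open on some dense $G_\delta$ subset of $C_k(c_\xi,t_\xi)$. So it suffices to check that for every open dense $O\subset C_k(c_\xi,t_\xi)$, the set of $w$ with $C_k(c^w,t^w)\subset O$ has dense interior. Suppose that $w$ has been specified below some $m\geq k$. Go through the finitely many restrictions to $m$ of points of $C_k(c_\xi,t_\xi)$. For each of them in turn, extend $w$ by finitely many $0$'s and $1$'s so that all points of $C_k(c_\xi,t_\xi)$ which have this restriction and follow the values added so far lie in $O$. Every $w$ extending the outcome is as required, and the claim follows.

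Take a relevant triple $\la M,p,\dot\U\ra$ of type $\tau_\xi$. By the claim and the assumption on $p_0$, there are $w\in V$ and an $(M,\IP)$-generic $q\leq p$ forcing that $\dot\U$ is open on the cube $\la c,t\ra=\la c^w,t^w\ra$. This is a $\mathbf\Sigma^1_2$ property of $\dot\U$. So for every triple of type $\tau_\xi$, some extension of its condition forces it for its name.

\smallskip
Having chosen $\la c,t\ra$, pick an infinite $d\subset t$ contained in one fiber of $\kappa$ such that $t_{\xi+1}=t\setminus d$ is rich. Let $c_{\xi+1}$ agree with $c$ outside $d$ and differ from $x_\xi$ at every point of $d$. As $|s_\xi\cap d|\leq1$, each element of $C(c_{\xi+1},t_{\xi+1})$ differs from both $x_\xi$ and $y_\xi$ at almost all points of $d$. This completes the construction.

Suppose that $p\leq p_0$ forces that a sequence $\dot\U$ of Borel sets $\w$-covers $X$ and is open on $\la c_\eta,t_\eta\ra$. Let $\tau$ be the type of a triple $\la M,p,\dot\U\ra$, and choose $\xi>\eta$ with $\la\tau_\xi,i_\xi\ra=\la\tau,0\ra$. This triple shows that Case 0 applied at stage $\xi$, so some extension of $p$ forces \eqref{caught}. By density and (B), $p_0$ forces that every $\w$-cover of $X$ induced by a sequence of Borel sets which is open on one of our cubes contains a $\gamma$-cover.

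Sequences of open sets are open on every cube, and every open $\w$-cover of $X$ has a countable $\w$-subcover. Thus $p_0$ forces $X$ to be a $\gamma$-set. If $p_0$ forces $2^\w\cap V$ to be nonmeager, then by Case 2 and density it forces every sequence of Borel sets to be open on one of our cubes. So it forces $X$ to be a Borel-$\gamma$-set. The same arguments apply to $Y$.

Finally, work in the extension and consider the closed subspace
$$R=\{\la x,y\ra\in X\times Y:x\triangle y\text{ is a chain}\}$$
of $X\times Y$. Let $\la x,y\ra\in R$ with $x=^*x_\xi$ and $y=^*y_\eta$. If $\xi\neq\eta$, then $x\triangle y$ almost contains the set $d$ chosen at stage $\min\{\xi,\eta\}$, which is impossible for a chain. Hence $\xi=\eta$, so $x\triangle y=^*s_\xi$ and $\varphi(x\triangle y)=z_\xi$. Since $R$ contains every $\la x_\xi,y_\xi\ra$, the continuous map $\la x,y\ra\mapsto\varphi(x\triangle y)$ takes $R$ onto $Z$. A nonempty closed subset of a zero-dimensional separable metrizable space is a retract of it \cite[Theorem~7.3]{Kec95}. So $Z$ is a continuous image of $X\times Y$.
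\end{proof}

We can now finish the proof of Theorem~\ref{main}. Assume CH and let $\lambda=\w_2$. We use the following standard facts about countable support iterations of proper posets of size at most $\mathfrak c$, see \cite{Abr10,Bau83}. The poset $\IP$ preserves $\w_1$ and has the $\w_2$-c.c., and no new reals appear at stages of uncountable cofinality. For $\alpha<\w_2$, the model $V[G_\alpha]$ satisfies CH, and $\IP/G_\alpha$ is equivalent to the iteration of $\la\IQ_\beta:\alpha\leq\beta<\w_2\ra$ computed there. In particular, our lemmata apply to $\IP/G_\alpha$ in $V[G_\alpha]$.

To prove (1), let $p_0$ force that $\dot X$ is a $\gamma$-set. Note that a family $\U\subset\B$ $\w$-covers $2^\w$ if and only if $\{U^k:U\in\U\}$ covers $(2^\w)^k$ for every $k$. By compactness this is absolute.

For each $\beta<\w_2$, fix $\w_1$ many $\IP_\beta$-names which are forced to list all sequences $\la\U_n:n\in\w\ra\in V[G_\beta]$ of subfamilies of $\B$ that $\w$-cover $2^\w$. For each of them, (A) gives a $\IP$-name for a selection $\la U_n:n\in\w\ra$ which $p_0$ forces to $\gamma$-cover $\dot X$. By the chain condition, all the latter names may be taken to be $\IP_{\beta'}$-names for some $\beta'<\w_2$. Choose $\alpha<\w_2$ of cofinality $\w_1$ which is closed under $\beta\mapsto\beta'$ and satisfies $p_0\in\IP_\alpha$.

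Let $p_0\in G_\alpha$ and work in $V[G_\alpha]$. Every sequence of subfamilies of $\B$ that $\w$-cover $2^\w$ has a selection in this model which the whole of $\IP/G_\alpha$ forces to $\gamma$-cover $\dot X$. By Lemma~\ref{new}, no condition forces $\dot X$ to have an element outside $V[G_\alpha]$. Hence $p_0$ forces $|\dot X|\leq\w_1$.

To prove (2) and (3), work in $V[G]$. Every separable metrizable space embeds into the Hilbert cube, and so is a continuous image of a subspace of $2^\w$ of the same size. It is thus enough to treat a set $Z=\{z_\xi:\xi<\w_1\}\subset2^\w$. By the chain condition, some $V[G_\alpha]$ with $\alpha<\w_2$ contains this enumeration, as well as a witness for $\mathfrak b=\w_1$ and, in the case of (3), a witness for $\nonM=\w_1$. Some condition $p_0$ in the generic filter on $\IP/G_\alpha$ forces the reals of $V[G_\alpha]$ to be unbounded and, in the case of (3), nonmeager. Lemma~\ref{constr}, applied in $V[G_\alpha]$, gives the required $X$ and $Y$. \qed

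\section{Proof of Theorem~\ref{pres}}

Item (1) is another application of Lemma~\ref{hit}. Let $X$ be a $\gamma$-set and let $p$ force that $\dot\U$ is an open $\w$-cover of $X$. Let $\dot E$ name the set of all $U\in\B$ such that $U\cap X$ is contained in an element of $\dot\U$. Fix a triple $\la M,p,\dot E\ra$, and let $V'$ be the collapse extension.

In $V'$, write $X$ as an increasing union of finite sets $F_n$. By Lemma~\ref{types}(1), take $q\in\IP'$ forcing $\dot K$ to be a trace along $e_M$. For each finite $F\subset X$, the condition $p$ forces that $\dot E$ is closed under clopen subsets and has an element containing $F$. This is a Borel property with a parameter in $V$. By Lemma~\ref{types}(2),(3) and the absoluteness of $\Phi$, applied to its negation, $q$ forces $\bar E^{\dot K}$ to have this property as well. Therefore
$$\dot r(n)=\min\{l:[F_n]_l\in\bar E^{\dot K}\}$$
is forced by $q$ to be well defined and nondecreasing.

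Since $\IP'$ adds no dominating reals, we may assume that for some increasing $h\in\w^\w\cap V'$, the condition $q$ forces $\dot r(m)\leq h(m)$ for infinitely many $m$. If $n_0<n_1<\cdots$ and such an $m$ lies in $[n_j,n_{j+1})$, then $r(n_j)\leq h(n_{j+1})$. So \eqref{tiny} holds.

Let $\la\U_n:n\in\w\ra$ be given by Lemma~\ref{hit}. Using (A) in $V$, choose $U_n\in\U_n$ such that $\la U_n:n\in\w\ra$ $\gamma$-covers $X$. Some extension of $p$ forces $U_n\in\dot E$ for infinitely many $n$. By (B), it forces $\dot\U$ to contain a $\gamma$-cover. This proves (1).

For (2), enumerate $\w^\w$ as $\{f_\xi:\xi<\w_1\}$. Let $\{\tau_\xi:\xi<\w_1\}$ be the types of all triples $\la M,p,\dot a\ra$ in which $\dot a$ names an infinite subset of $\w$. We build a $\subset^*$-decreasing sequence $\la t_\xi:\xi<\w_1\ra$ of infinite sets, taking pseudointersections at limits. Given $t_\xi$, split it into two infinite pieces and take a triple $\la M,p,\dot a\ra$ of type $\tau_\xi$. For one of the pieces, say $u$, some $(M,\IP)$-generic $q\leq p$ forces $\dot a\not\subset^*u$. Let $t_{\xi+1}\subset u$ be an infinite set whose increasing enumeration dominates $f_\xi$.

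By Lemma~\ref{types}(3) and density, $T=\{t_\xi:\xi<\w_1\}$ has no infinite pseudointersection in any $\IP$-generic extension. In $V$ it is an unbounded tower of size $\w_1$, so $X=T\cup[\w]^{<\w}$ is a $\gamma$-set by \cite[Theorem~2.8]{MilTsaZdo16}.

Suppose that $V[G]$ contains a dominating real and that $X$ is still a $\gamma$-set there. Then $T$ is contained in a $\sigma$-compact subset of $[\w]^\w$, so it is an $F_\sigma$ subset of $X$. Such subsets of $\gamma$-sets are again $\gamma$-sets \cite{GalMil84}. For each $m$, the sets $\{x:n\in x\}$, $n\geq m$, $\w$-cover $T$. By (A) there are $n_m\geq m$ such that each element of $T$ contains $n_m$ for almost all $m$. Then $\{n_m:m\in\w\}$ is an infinite pseudointersection of $T$, a contradiction. \qed

\end{document}
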